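# A spinor Casimir proof of the quantization of borderline conjugacy classes of SO(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashton and Mudrov quantized the semisimple conjugacy classes of $SO(N)$ in which $1$ is an eigenvalue and $-1$ has multiplicity two. The difficulty is to show that an operator with a repeated eigenvalue is diagonalizable. We observe that the Casimir element of the spinor representation takes opposite nonzero values on the two subquotients concerned. Together with a direct flatness argument, this gives a short proof of the full theorem.

## 1. Previous results and what is new

Mudrov [M1] quantized conjugacy classes with Levi stabilizers by operators on parabolic Verma modules. For $SO(N)$ he excluded the eigenvalue $-1$. He treated the non-Levi classes in [M2, M3]. The remaining *borderline* classes were quantized by Ashton and Mudrov [AM1, Theorem 5.1].

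The main step is to prove that $\mathcal R_{21}\mathcal R$ is diagonalizable on $\mathbb C^N\otimes M$, where $M$ is a parabolic Verma module for which two eigenvalues coincide. Three approaches are known.

- The proof in [AM1] constructs singular vectors explicitly and computes their leading coefficients. This takes most of that paper.
- The uniform treatment in [AM2] uses the inverse Shapovalov form and a diagram calculus.
- The complete reducibility theorems of [M4, M5] use contravariant forms and extremal projectors.

The later papers also treat other classes and vector bundles, which we do not consider. For flatness, [AM1] refers to the method of [M1, M3], which uses structure theorems for the quantized function algebra $\mathbb C_\hbar[G]$ and its centre.

We give a new proof of [AM1, Theorem 5.1], with two simplifications.

1. **Diagonalizability** follows from one product formula, (8) below. No singular vector, contravariant form or extremal projector is computed.
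2. **Flatness** follows directly from the defining relations. We use neither the flatness of $\mathbb C_\hbar[G]$ nor a description of its centre.

We also prove the description of the classical ideal. No result of [AM1] is used. The outside inputs are the general facts in Section 3, none of which concerns borderline weights.

Several ideas are borrowed. Filtering a tensor product and separating its factors by central characters goes back to [BGG]. The tangent space argument in Lemma 3 follows [M2]. Comparing a presented algebra with its torsion-free image, using finiteness of isotypic components, is the strategy of [M1].

## 2. The theorem

**The class.** Fix integers $\ell\ge0$ and $n_1,\dots,n_\ell,P\ge1$. Put
$$l=n_1+\dots+n_\ell,\qquad N=2l+2+P,\qquad n=\lfloor N/2\rfloor,\qquad m_i=n_1+\dots+n_{i-1}+1 .$$
Let $G=SO(N)$ preserve the antidiagonal symmetric form, and let $\mathfrak g$ be its Lie algebra. Write $X^t$ for the adjoint of a matrix $X$ with respect to this form.

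Choose $a_1,\dots,a_\ell\in\mathbb C^\times$ such that the $2\ell+2$ numbers $a_i^{\pm1},\pm1$ are distinct. Let $\mathcal O$ be the conjugacy class of
$$o=\operatorname{diag}(o_1,\dots,o_N)=\operatorname{diag}\bigl(a_1I_{n_1},\dots,a_\ell I_{n_\ell},\,-1,\,I_P,\,-1,\,a_\ell^{-1}I_{n_\ell},\dots,a_1^{-1}I_{n_1}\bigr).$$
The centralizer of $o$ in $\mathfrak g$ is the standard Levi subalgebra
$$\mathfrak l=\mathfrak{gl}_{n_1}\oplus\dots\oplus\mathfrak{gl}_{n_\ell}\oplus\mathfrak{so}_2\oplus\mathfrak{so}_P .$$
Let $\Pi_{\mathfrak l}\subset\Pi$ be the simple roots of $\mathfrak l$ and $\mathfrak g$. The standard weights $\varepsilon_1,\dots,\varepsilon_n$ are taken orthonormal, and $\rho=\sum_j(N/2-j)\varepsilon_j$.

**The quantum group.** Put $R=\mathbb C[[\hbar]]$, $K=\mathbb C((\hbar))$ and $q=e^\hbar$. Let $U_\hbar$ be the Drinfeld–Jimbo algebra of $\mathfrak g$ over $R$, with antipode $\gamma$, universal R-matrix $\mathcal R$, and coproduct
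$$\Delta e_\alpha=e_\alpha\otimes1+q^{h_\alpha}\otimes e_\alpha,\qquad \Delta f_\alpha=f_\alpha\otimes q^{-h_\alpha}+1\otimes f_\alpha .$$
Let $U$ be the quantum group over $K$ generated by the $e_\alpha$, the $f_\alpha$, and the $q^{h_\beta}$ with $\beta$ in the weight lattice.

For a $U_\hbar$-module $W$ that is free of finite rank over $R$, let $Q_W\in\operatorname{End}(W)\otimes U$ be the image of $\mathcal R_{21}\mathcal R$. For a matrix $X$ on $W$, put $\operatorname{Tr}_qX=\operatorname{Tr}_W(q^{2h_\rho}X)$. Let $V=R^N$ be the vector representation, with standard basis $w_1,\dots,w_N$ of weights $\nu_1,\dots,\nu_N$. Put $Q=Q_V$.

**The module.** Let $\lambda=\sum_{j=1}^n\lambda_j\varepsilon_j$, with $\lambda_j\in\hbar^{-1}R$, be orthogonal to $\Pi_{\mathfrak l}$ and satisfy
$$q^{2\lambda_j}\equiv o_j \bmod\hbar\quad(j\le l),\qquad q^{2\lambda_{l+1}}=-q^{-P},\qquad q^{2\lambda_j}=1\quad(j>l+1).\tag{1}$$
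The last condition is automatic unless $P=2$, when it is the normalization $\mu_{\ell+2}=q^{P-N}$ of [AM1]. Thus all weights in [AM1, Theorem 5.1] are included.

The parabolic Verma module $M$ is the $U$-module generated by a vector $v\neq0$ of weight $\lambda$, with relations $e_\alpha v=0$ for $\alpha\in\Pi$ and $f_\alpha v=0$ for $\alpha\in\Pi_{\mathfrak l}$.

As in [AM1], let $\vartheta_k$ be the scalar by which the central element $\operatorname{Tr}_q(Q^k)$ acts on $M$. It lies in $R$ by Lemma 2. Its closed form, given for general highest weights in [M1, (24)], will not be needed. Finally, put
$$\mu_i=q^{2\lambda_{m_i}-2(m_i-1)},\qquad \mu_i'=\mu_i^{-1}q^{-2N+2(n_i+1)},$$
$$p(t)=(t+q^{2-N})(t-q^{P-N})\prod_{i=1}^{\ell}(t-\mu_i)(t-\mu_i').$$

**The algebras.** Let $F$ be the free associative $R$-algebra on the entries of an $N\times N$ matrix $A$. No completion is taken. Define
$$\pi\colon F\to\operatorname{End}_K(M),\qquad A\mapsto Q .$$
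On $V\otimes V$, let $S=\mathrm{flip}\circ\mathcal R$, let $\kappa$ be the invariant projector onto the trivial summand, and write $A_1=A\otimes1$, $A_2=1\otimes A$. The algebra $\mathbb C_\hbar[O(N)]$ is the quotient of $F$ by the relations
$$SA_2SA_2=A_2SA_2S,\qquad A_2SA_2\,\kappa=q^{1-N}\kappa=\kappa\,A_2SA_2 .\tag{2}$$
Its quotient $\mathbb C_\hbar[G]$ is realized in $U$ by $A\mapsto Q$.

Let $J\subset F$ be the ideal generated by the relations (2) and
$$p(A)=0,\qquad \operatorname{Tr}_q(A^k)=\vartheta_k\quad(1\le k\le\ell+1).\tag{3}$$
Put $B=F/J$.

> **Theorem.** We have $J=\ker\pi$. The algebra $B$ is a $U_\hbar$-module algebra, it is free over $R$, and $B/\hbar B=\mathbb C[\mathcal O]$ with the conjugation action and the Semenov-Tian-Shansky Poisson bracket.
>
> Consequently, the quotient of $\mathbb C_\hbar[G]$ by the relations (3) is an equivariant quantization of $\mathcal O$, and it equals the image of $\mathbb C_\hbar[G]$ in $\operatorname{End}(M)$.

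The consequence holds because $\pi$ factors through $\mathbb C_\hbar[G]$. Since $\ker\pi$ contains the trace relations for all $k$, imposing more of them gives the same ideal.

## 3. Standard facts

Facts (a)–(e) are general properties of quantum groups; see [CP, D, FRT], and [M1, §§2, 4] for our conventions. We recall the short derivations.

**(a) The R-matrix.** Let $U^+$ and $U^-$ be the $R$-algebras generated by the $e_\alpha$ and by the $f_\alpha$, respectively. By [CP, Theorem 8.3.9], with the tensor factors exchanged,
$$\mathcal R=q^{\sum_j h_{\varepsilon_j}\otimes h_{\varepsilon_j}}\Bigl(1+\sum_{\beta>0}\Theta_\beta\Bigr),\qquad \Theta_\beta\in\hbar\,U^-_{-\beta}\otimes U^+_\beta .\tag{4}$$
The element $\mathcal R_{21}\mathcal R$ commutes with the coproduct.

The R-matrix axioms give $Q_2SQ_2=S\,Q_{V\otimes V}$. The matrix $Q_{V\otimes V}$ commutes with $S$ and $\kappa$, and $Q_{V\otimes V}\kappa=\kappa$. Since $S\kappa=\kappa S=q^{1-N}\kappa$, the matrix $Q$ satisfies (2).

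**(b) Equivariance.** Call a matrix $X$ on $W$, with entries in a module algebra, *covariant* if the action on its entries is
$$x\triangleright X=\gamma(x_{(1)})\,X\,x_{(2)},$$
where the outer factors act on $W$. Products of covariant matrices are covariant, and their $q$-traces are invariant.

Declaring $A$ covariant makes $F$ a graded $U_\hbar$-module algebra. Modulo $\hbar$, this is the conjugation action. The matrices $A_2$, $S$ and $\kappa$ are covariant on $V\otimes V$, so $J$ is $U_\hbar$-stable.

Since $Q_W$ commutes with the coproduct, it is covariant for the adjoint action on $U$. Hence $\ker\pi$ is stable under all $e_\alpha$ and $f_\alpha$, and the elements $\operatorname{Tr}_q(Q_W^k)$ are central.

**(c) Casimir elements.** Put $z_W=\operatorname{Tr}_qQ_W$. Let $u$ be a highest weight vector of weight $\eta$, and let $w\in W$ have weight $\delta$. By (4), $Q_W(w\otimes u)$ equals $q^{2(\eta,\delta)}w\otimes u$ plus terms whose second factor has lower weight. So $z_W$ acts on any module of highest weight $\eta$ by
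$$\sum_\delta q^{2(\eta+\rho,\delta)},\tag{5}$$
where $\delta$ runs over the weights of $W$ with multiplicity.

**(d) Drinfeld's formula.** We have $\mathcal R_{21}\mathcal R=\Delta(C)(C\otimes C)^{-1}$, where $C$ is central and acts in highest weight $\eta$ by $q^{c(\eta)}$, with $c(\eta)=(\eta,\eta+2\rho)$. Thus $Q$ preserves every submodule of $V\otimes M$. On a subquotient of highest weight $\lambda+\nu$ it acts by
$$x_\nu=q^{c(\lambda+\nu)-c(\lambda)-c(\varepsilon_1)}=q^{2(\lambda+\rho,\nu)+(\nu,\nu)+1-N}.\tag{6}$$

The pole of $\lambda$ is harmless here. The element $C$ is the product of a series in $U$, which acts on each vector as a finite sum, and the factor acting on weight $\eta$ by $q^{c(\eta)}$. On both $M$ and $V\otimes M$ one replaces this factor by $q^{c(\eta)-c(\lambda)}\in R^\times$. The normalization cancels in Drinfeld's formula.

**(e) Rigidity.** There is an algebra isomorphism $U_\hbar\cong U(\mathfrak g)[[\hbar]]$ equal to the identity modulo $\hbar$. Through it, a $U_\hbar$-module $W$ that is free of finite rank over $R$ is isomorphic to $R\otimes_{\mathbb C}(W/\hbar W)$.

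**(f) Classical invariant theory.** The $O(N)$-invariant polynomials of a matrix $A$ under conjugation are generated by traces of words in $A$ and $A^t$ [P]. If a reductive group acts rationally on a finitely generated commutative $\mathbb C$-algebra, each isotypic component is a finite module over the invariants (Hilbert's finiteness theorem; see [PV, §3]).

## 4. The minimal polynomial

Put $M^0=U^-v$. This $R$-submodule spans $M$ over $K$, and its part of weight $\lambda$ is $Rv$. For a weight vector $m\in M^0$ we have
$$w\otimes f_\alpha m=\Delta(f_\alpha)(w\otimes m)-f_\alpha w\otimes q^{-h_\alpha}m .$$
Induction on the length of a monomial in the $f_\alpha$ therefore gives
$$V\otimes M^0=\Delta(U^-)(V\otimes v).\tag{7}$$

**Proposition 1.** *We have $p(Q)=0$ on $V\otimes M$.*

*Proof.* Let $E_j\subset V\otimes M$ be the $U$-submodule generated by $w_1\otimes v,\dots,w_j\otimes v$, and put $E_0=0$. By (7), $E_N=V\otimes M$. Since
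$$\Delta(e_\alpha)(w_j\otimes v)=e_\alpha w_j\otimes v\in E_{j-1},$$
the quotient $E_j/E_{j-1}$ is zero or a module of highest weight $\lambda+\nu_j$.

Suppose $\nu_j$ is not an $\mathfrak l$-highest weight of $\mathbb C^N$. Then $w_j$ is a multiple of $f_\alpha w_i$ for some $\alpha\in\Pi_{\mathfrak l}$ and $i<j$. Since $f_\alpha w_i\otimes v=\Delta(f_\alpha)(w_i\otimes v)$, the quotient is zero.

Put $y_j=q^{(\lambda+\rho,\varepsilon_j)}$ for $1\le j\le n$. By (1),
$$y_j^2\equiv o_j \bmod\hbar,\qquad y_{l+1}^2=-1 .$$
Formula (6) reads $x_{\pm\varepsilon_j}=q^{2-N}y_j^{\pm2}$ and $x_0=q^{1-N}$. For the $\mathfrak l$-highest weights it gives the following table.

| $\nu$ | $x_\nu$ | $x_\nu \bmod \hbar$ |
|---|---|---|
| $\varepsilon_{m_i}$, $1\le i\le\ell$ | $\mu_i$ | $a_i$ |
| $-\varepsilon_{m_i+n_i-1}$, $1\le i\le\ell$ | $\mu_i'$ | $a_i^{-1}$ |
| $\pm\varepsilon_{l+1}$ | $-q^{2-N}$ | $-1$ |
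| $0$ if $P=1$; $\ \pm\varepsilon_n$ if $P=2$; $\ \varepsilon_{l+2}$ if $P\ge3$ | $q^{P-N}$ | $1$ |

These eigenvalues are the roots of $p$. The only coincidences are for the pair $\pm\varepsilon_{l+1}$ and, when $P=2$, for the pair $\pm\varepsilon_n$.

Let $\Sigma$ be the spinor module, whose weights are the $2^n$ vectors $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_n)$. By (5), the central element $z=z_\Sigma$ acts in highest weight $\eta$ by
$$\prod_{j=1}^n\bigl(q^{(\eta+\rho,\varepsilon_j)}+q^{-(\eta+\rho,\varepsilon_j)}\bigr).$$
Since $y_{l+1}^{-1}=-y_{l+1}$, its values at $\eta=\lambda\pm\varepsilon_{l+1}$ are
$$\pm\,y_{l+1}(q-q^{-1})\prod_{j\ne l+1}(y_j+y_j^{-1}).\tag{8}$$
They are nonzero, because $y_j^2\equiv o_j\ne-1$ for each $j$ in the product. Hence $z$ separates the first pair.

If $P=2$, then $N$ is even, $\Sigma=\Sigma^+\oplus\Sigma^-$ and $y_n^2=1$. The element $z'=z_{\Sigma^+}-z_{\Sigma^-}$ acts by the same product with differences in place of sums. Its values at $\eta=\lambda\pm\varepsilon_n$ are
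$$\pm\,y_n(q-q^{-1})\prod_{j<n}(y_j-y_j^{-1}).$$
They are nonzero, because $o_j\neq1$ for $j<n$. Hence $z'$ separates the second pair. If $P\ne2$, put $z'=0$.

The commuting operators $Q$, $\Delta(z)$ and $\Delta(z')$ preserve the finite filtration $(E_j)$. They act on its nonzero quotients by pairwise distinct triples of scalars. So $V\otimes M$ is the direct sum of their joint generalized eigenspaces, and each of these maps isomorphically onto a single quotient $E_j/E_{j-1}$. Therefore $Q$ acts on each summand by a scalar, which is a root of $p$. ∎

*Remark.* The two torus elements $q^{2(\lambda+\rho\pm\varepsilon_{l+1})}$ are Weyl-conjugate in $SO(N)$. Thus no $z_W$ with $W$ coming from a representation of $SO(N)$ separates the first pair. Formula (8) shows that the corresponding elements of $\mathrm{Spin}(N)$ are not conjugate.

## 5. The classical limit

For $b\in F$, let $b(o)\in\mathbb C$ be the result of substituting $\hbar=0$ and $A=o$.

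**Lemma 2.** *For every $b\in F$ we have $\pi(b)v\in b(o)v+\hbar M^0$. In particular:*

1. *$\vartheta_k\in R$ and $\vartheta_k\equiv\operatorname{Tr}(o^k) \bmod\hbar$;*
2. *if $\pi(b)=0$, then $b(o)=0$.*

*Proof.* By (4), $\mathcal R(w_j\otimes v)=q^{(\lambda,\nu_j)}w_j\otimes v$. The same formula holds for $\mathcal R_{21}$ modulo $\hbar V\otimes M^0$. Since $q^{2(\lambda,\nu_j)}\equiv o_j$, we get
$$Q(w_j\otimes v)\in o_j\,w_j\otimes v+\hbar V\otimes M^0 .$$
As $Q$ commutes with $\Delta(U^-)$, formula (7) shows that $Q$ preserves $V\otimes M^0$.

Thus each entry $Q_{ij}$ acts on $M^0/\hbar M^0$ and multiplies the class of $v$ by $\delta_{ij}o_j$. This proves the first assertion. Statements 1 and 2 follow because $Kv\cap M^0=Rv$. ∎

**Lemma 3.** *We have $B/\hbar B=\mathbb C[\mathcal O]$.*

*Proof.* Modulo $\hbar$, the operator $S$ is the flip. So (2) says that the entries of $A$ commute and that $AA^t=A^tA=1$. By Lemma 2, the relations (3) become
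$$p_0(A)=0,\qquad \operatorname{Tr}A^k=\operatorname{Tr}o^k\quad(1\le k\le\ell+1),$$
where $p_0(t)=(t^2-1)\prod_i(t-a_i)(t-a_i^{-1})$ has simple roots. These equations define a $G$-stable closed subscheme $Z\subset O(N)$ containing $o$. We show that $Z$ has the same points and tangent spaces as $\mathcal O$.

A point $X$ of $Z$ is diagonalizable, with eigenvalues among the $2\ell+2$ roots of $p_0$. Since $X^{-1}=X^t$, we have $\operatorname{Tr}X^k=\operatorname{Tr}o^k$ for all $|k|\le\ell+1$. By the Vandermonde determinant, $X$ and $o$ have the same eigenvalue multiplicities.

The form pairs the $a$-eigenspace of $X$ perfectly with the $a^{-1}$-eigenspace, and all other pairings vanish. Choosing adapted bases shows that $X$ is $O(N)$-conjugate to $o$. A reflection in a non-isotropic vector fixed by $o$ commutes with $o$, so $X$ is also $G$-conjugate to $o$.

Now let $o\xi$, with $\xi\in\mathfrak g$, be tangent to $Z$ at $o$. Since $o$ is semisimple,
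$$\mathfrak g=\mathfrak l\oplus(\operatorname{Ad}o^{-1}-1)\mathfrak g .$$
The second summand gives the tangent vectors to $\mathcal O$. After subtracting one of these, we may assume that $\xi$ commutes with $o$. Differentiating $p_0(A)=0$ then gives $p_0'(o)\,o\,\xi=0$. The matrix $p_0'(o)$ is invertible, so $\xi=0$.

Hence $\dim T_oZ=\dim\mathcal O=\dim Z$. By homogeneity $Z$ is smooth, and in particular reduced. ∎

## 6. Flatness

**Lemma 4.** *The algebra $B$ is a direct sum of finitely generated $R$-modules.*

*Proof.* By (e), $\mathfrak g$ acts $R$-linearly on $F$, and $F$ is a sum of finite-dimensional $\mathfrak g$-modules. By (b), this action preserves $J$ and the degree. For an irreducible type $\tau$, taking the isotypic component $(\,\cdot\,)^\tau$ is exact on subquotients of $F$. Since $B=\bigoplus_\tau B^\tau$, it suffices to show that each $B^\tau$ is finitely generated.

Filter $B$ by degree in the entries of $A$. The top-degree parts of the relations hold in $\operatorname{gr}B$. Hence $\operatorname{gr}B/\hbar\operatorname{gr}B$ is a graded $\mathfrak g$-equivariant quotient of the commutative algebra
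$$D=\mathbb C[A_{ij}]\big/\bigl(AA^t,\ A^tA,\ A^{2\ell+2}\bigr).$$

Every word containing both $A$ and $A^t$ vanishes in $D$. So by (f), $D^{O(N)}$ is generated by the elements $\operatorname{Tr}A^k$ with $1\le k\le 2\ell+1$. These vanish on nilpotent matrices, so they are nilpotent in $D$ by the Nullstellensatz. Thus $D^{O(N)}$ is finite-dimensional. By (f) again, so is each $O(N)$-isotypic component of $D$. The type $\tau$ occurs in at most two irreducible $O(N)$-modules, so $\dim D^\tau<\infty$.

It follows that for all large $d$, the finitely generated $R$-module $(\operatorname{gr}_dB)^\tau$ vanishes modulo $\hbar$. By Nakayama's lemma it is zero. Therefore $B^\tau$ lies in a single term of the filtration, and is finitely generated. ∎

**Proof of the Theorem.** Put $I=\ker\pi$. By (a), Proposition 1 and the definition of $\vartheta_k$, we have $J\subset I$.

Consider the image of $I$ in $B/\hbar B=\mathbb C[\mathcal O]$. By (b) it is $\mathfrak g$-stable, hence $G$-stable because $G$ is connected. By Lemma 2 its elements vanish at $o$, hence on all of $\mathcal O$. Therefore $I\subset J+\hbar F$.

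Write $b\in I$ as $b=b_0+\hbar b_1$ with $b_0\in J$. Then $\hbar\pi(b_1)=0$, and so $b_1\in I$, since $M$ is a vector space over $K$. Thus $I/J=\hbar(I/J)$, and Lemma 4 gives
$$I/J\subset\bigcap_{k\ge1}\hbar^kB=0 .$$

So $J=\ker\pi$, and $B$ embeds in $\operatorname{End}_K(M)$. In particular, $B$ is torsion-free. The finitely generated summands of Lemma 4 are then free over $R$, so $B$ is free. It is a $U_\hbar$-module algebra by (b), and its classical limit is $\mathbb C[\mathcal O]$ by Lemma 3.

Finally, write $\mathcal R=1+\hbar r+O(\hbar^2)$ on $V\otimes V$. The first relation in (2) reads
$$\mathcal R_{21}A_1\mathcal R_{12}A_2=A_2\mathcal R_{21}A_1\mathcal R_{12}.$$
Its first-order term gives
$$\{A_1,A_2\}=A_2r_{21}A_1+A_2A_1r_{12}-r_{21}A_1A_2-A_1r_{12}A_2,$$
which is the Semenov-Tian-Shansky bracket. ∎
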